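# Gravitational waves from an R-parity restoring phase transition in the B-LSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The B-LSSM extends the MSSM by a gauged $U(1)_{B-L}$, two Higgs singlets and three right-handed neutrino superfields. Its phase transition has been reported to give gravitational waves with $h^2\Omega_{GW}\sim10^{-11}$. We include in the one-loop finite temperature effective potential a right-handed sneutrino with a negative soft mass squared. This field can condense first and hold the D-flat singlet direction behind a tree-level barrier, until a vacuum dominated transition restores R-parity. For an explicit family of parameters, we show analytically that the inverse duration $\beta/H$ takes every value between 7 and 240 as the sneutrino mass is varied, whereas $\beta/H>240$ without the condensate. With the LISA template for strong transitions, the signal rises from about $10^{-11}$ at best to $10^{-9}$ at $\beta/H=20$ and $10^{-8}$ at $\beta/H=7$.

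## I. INTRODUCTION

The minimal supersymmetric standard model (MSSM) explains neither the neutrino masses nor R-parity. Both can be traced to a local $B-L$ symmetry, and the corresponding extension is the B-LSSM [1]. Two singlets $\eta,\bar\eta$ break the new symmetry and give Majorana masses to the right-handed neutrinos. The right-handed sneutrinos also carry $B-L$. Their soft masses squared can run negative, which leads to additional minima that violate R-parity [2].

A first-order phase transition (PT) in this sector generates gravitational waves (GWs). The signal is large when the released energy dominates the universe and the inverse duration $\beta$ is not much larger than the Hubble rate $H$. Dong, Feng, Zhang, Zhao and Yang [3] studied the two singlets of the B-LSSM numerically and found signals up to $h^2\Omega_{GW}\sim10^{-11}$. Haba and Yamada [4] had treated a related model in the supersymmetric limit. Recently Li and Nath [5] obtained strong supercooling along the D-flat direction of a hidden supersymmetric $U(1)$, with amplitudes up to $3\times10^{-11}$ after late entropy release. Flat directions held only by thermal effects, as in thermal inflation [6], store much energy but typically give $\beta/H\sim10^3$ [7]. Strong signals are known in other theories, such as the non-supersymmetric conformal $B-L$ model and supersymmetry breaking sectors [8].

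In this paper we show that a temporary sneutrino condensate makes the flat-direction transition of the B-LSSM slow. The signal can then exceed those of Refs. [3,5] by two to three orders of magnitude, without any new field or operator. We borrow two ideas from electroweak studies: a two-step history can provide a tree-level barrier [9], and a barrier that survives at zero temperature can limit the number of bubbles [10]. To our knowledge they have not been combined with the sneutrino and the flat direction before. The argument uses inequalities for the two-field bounce action and needs no numerical bounce solution.

Section II describes the model and its vacuum. Section III gives the finite temperature potential. Section IV bounds the nucleation rate, and Section V derives the main result and the spectrum. We conclude in Section VI. The phase structure, the continuity of the action and the effect of strings are treated in the appendices.

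## II. THE B-LSSM AND ITS VACUUM

### A. The B-LSSM

We use the conventions of Ref. [3]. The superfields $\hat\eta,\hat{\bar\eta},\hat\nu^c_i$ have charges $-1,1,\frac12$ under $U(1)_{B-L}$, whose coupling is $g\equiv g_B$. The superpotential is

$$W=W_{MSSM}-\mu_\eta\hat\eta\hat{\bar\eta}+Y_{x,ij}\hat\nu^c_i\hat\eta\hat\nu^c_j+Y_{\nu,ij}\hat L_i\hat H_u\hat\nu^c_j .\tag{1}$$

We work in the following region of parameters.

- The large Yukawa couplings are $Y_{x,12}=Y_{x,21}=g/\sqrt2$. The other entries of $Y_x$, and $Y_\nu$, are too small to affect the potential.
- The singlet soft masses are equal. The parameter $\mu_\eta$, the $B-L$ gaugino mass and the sneutrino trilinear term are small and are neglected in the interactions. An R-symmetry of this sector protects their smallness.
- The sneutrinos $N_1$ and $N_2$ have soft masses squared $-M^2$ and $m_S^2/2$, with $m_S$ defined below. The other sfermions are heavy and stay at zero.
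- The gauge mixing $g_{YB}$ vanishes, so the 125 GeV Higgs mass is obtained as in the MSSM.

Define $\Phi=(\eta+\bar\eta^*)/\sqrt2$ and $X=(\eta-\bar\eta^*)/\sqrt2$. The tree-level potential is

$$\begin{aligned}V_0={}&-m^2|\Phi|^2+m_S^2|X|^2-M^2|N_1|^2+\tfrac12m_S^2|N_2|^2\\&+\tfrac12g^2\big(\tfrac12|N_1|^2+\tfrac12|N_2|^2-|\eta|^2+|\bar\eta|^2\big)^2+2g^2\big(|\eta N_1|^2+|\eta N_2|^2+|N_1N_2|^2\big),\end{aligned}\tag{2}$$

where $m^2=B_\eta-m_\eta^2-\mu_\eta^2$ and $m_S^2=B_\eta+m_\eta^2+\mu_\eta^2$.

We will have $m^2,M^2\ll m_S^2$. We therefore set $X=N_2=0$ and keep the light fields $\Phi=\phi/\sqrt2$ and $N_1=s/\sqrt2$:

$$V_0=-\tfrac12m^2\phi^2-\tfrac12M^2s^2+\tfrac1{32}g^2s^4+\tfrac14g^2\phi^2s^2 .\tag{3}$$

The induced value of $X$ would change the last coupling by a fraction of order $M^2/m_S^2$. At the sneutrino minimum, $\phi=0$ and $s^2=8M^2/g^2$, the mass squared of $\phi$ is $4M^2-m^2$. For $M>m/2$ the condensate thus blocks the flat direction even at zero temperature.

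### B. The vacuum and the singlet Higgs mass

Along $s=0$ there is no tree-level quartic term, and the one-loop potential $U$ fixes the vacuum. Put $x=g^2\phi^2$ and $F(x)=x^2[\ln(x/Q^2)-3/2]/(64\pi^2)$. The masses in Table I give, in the $\overline{\rm DR}$ scheme,

$$U=F(x+m_S^2)-F(x)+2F\Big(\frac{x+m_S^2}2\Big)-2F\Big(\frac x2\Big),\qquad U''(x)=\frac3{64\pi^2}\ln\Big(1+\frac{m_S^2}x\Big).\tag{4}$$

We drop a constant and absorb the term linear in $x$ into $m^2$, so that $U(0)=U'(0)=0$. Then $U$ is convex and non-negative. The logarithm in $U''$ is physically cut off at small $x$ by $s$ and $T$. We cap it at 500, which alters $U''$ only for $g\phi\lesssim e^{-250}m_S$.

The minimum $\phi=u$ obeys $m^2=2g^2U'(M_{Z'}^2)$ with $M_{Z'}=gu$. Its depth is $\Delta V=\int_0^{M_{Z'}^2}xU''dx$. With $k=M_{Z'}^2/m_S^2$,

$$m^2=\frac{3g^2m_S^2}{32\pi^2}\big[(1+k)\ln(1+k)-k\ln k\big],\qquad\Delta V=\frac{3m_S^4}{128\pi^2}\Big[k^2\ln\Big(1+\frac1k\Big)+k-\ln(1+k)\Big].\tag{5}$$

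From now on we take

$$0.3\le g\le0.6,\qquad1\ {\rm TeV}\le m_S\le10\ {\rm TeV},\qquad M_{Z'}=300\,m_S ,\tag{6}$$

and leave $M$ free. Equation (5) and the curvature at the minimum give

$$m=0.3433\,g\,m_S,\qquad\Delta V=427\,m_S^4,\qquad m_{h'}=\frac{\sqrt3}{4\pi}g\,m_S ,\tag{7}$$

where $h'$ is the light singlet Higgs boson. In this vacuum $N_1$ has mass squared $M_{Z'}^2/2-M^2>0$, so R-parity is conserved.

The $Z'$ is much heavier than in Ref. [3], but the hierarchy comes from the logarithm in Eq. (5). For $g=0.6$ it requires $B_\eta/(m_\eta^2+\mu_\eta^2)\simeq1.09$, close to the ratio 1.1 found there.

## III. FINITE TEMPERATURE EFFECTIVE POTENTIAL WITH THE SNEUTRINO

### A. Field-dependent masses

The effective potential is

$$V(\phi,s,T)=V_0+U(g^2\phi^2)+V_T,\qquad V_T=T^4\sum_in_i\,j_i(m_i^2/T^2),\tag{8}$$

$$j_{B,F}(y^2)=\pm\frac1{2\pi^2}\int_0^\infty dp\,p^2\ln\big(1\mp e^{-E}\big),\qquad E=\sqrt{p^2+y^2}.$$

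The fermions $(\tilde B',\nu_2^c)$ pair with $(\tilde\eta,\tilde{\bar\eta},\nu_1^c)$. Their mass matrix and its squared singular values are

$$\sqrt2g\begin{pmatrix}-\phi/2&\phi/2&s/(2\sqrt2)\\ s/\sqrt2&0&\phi/2\end{pmatrix},\qquad m_\pm^2=\frac{g^2}8\Big[6\phi^2+5s^2\pm\sqrt{(2\phi^2-s^2)^2+8s^4}\Big].\tag{9}$$

**TABLE I.** Masses and degrees of freedom in Eq. (8).

| State | $n_i$ | $m_i^2$ |
|---|---|---|
| transverse $Z'$ | 2 | $g^2(\phi^2+s^2/4)$ |
| longitudinal $Z'$ | 1 | $g^2(\phi^2+s^2/4)+dT^2$ |
| $\Phi$ | 2 | $g^2s^2/2$ |
| ${\rm Re}\,N_1$ | 1 | $g^2(\phi^2/2+3s^2/8)$ |
| ${\rm Im}\,N_1$ | 1 | $g^2(\phi^2/2+s^2/8)$ |
| ${\rm Re}\,X$ | 1 | $m_S^2+g^2(\phi^2+s^2/2)$ |
| ${\rm Im}\,X$ | 1 | $m_S^2+g^2s^2/2$ |
| $N_2$ | 2 | $m_S^2/2+g^2(\phi^2/2+9s^2/8)$ |
| two Dirac fermions | 4 each | $m_\pm^2$ |

The Debye term $dT^2$ is resummed as in Ref. [11]. We use only $0\le d\le2$.

Two further approximations enter Eq. (8). First, we keep the diagonal entries of the scalar mass matrix. For the light scalars we also omit the soft and thermal masses inside the loops, since these partly cancel near the transition. This preserves the $T^2$ term and the decoupling at large field. Second, we omit the $s$ dependence of the vacuum loop, which corrects existing tree-level couplings at the level of 10%. The bounds below are exact statements about the potential (8), with no high-temperature expansion.

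### B. Bounds on the thermal potential

Let $n(E)=1/(e^E\mp1)$. Differentiation with respect to $y^2$ gives

$$j'=\frac1{4\pi^2}\int dp\,\frac{p^2n}E>0,\qquad j''=-\frac1{8\pi^2}\int dp\,\frac nE<0,$$

with $j_B'(0)=1/24$ and $j_F'(0)=1/48$. Since $n_B\le1/E$ and $n_F\le0.28/E$, for $c\ge0$ we have

$$j_B'(c+y^2)\ge j_B'(c)-\frac y{8\pi},\qquad j_F'(y^2)\ge\frac1{48}-\frac{0.28\,y}{8\pi}.\tag{10}$$

The square root in Eq. (9) is a norm of the vector $(\phi^2,s^2)$, and its partial derivatives are bounded in modulus by 2 and 3. Hence both $m_\pm^2$ increase with $\phi^2$ and $s^2$, and $m_+^2\le g^2(\phi^2+s^2)$. It follows that $V_T$ increases with $\phi^2$ and $s^2$.

Replacing every $j'$ by $j'(0)$ gives

$$\frac{\partial V_T}{\partial s^2}\le g^2T^2\Big(\frac{11/2}{24}+\frac5{48}\Big)=\frac13g^2T^2 .\tag{11}$$

For a lower bound in the other direction we keep only the transverse $Z'$ and the fermions. With $z=g\phi/T$ and $\zeta=gs/T$, Eq. (10) gives

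$$\frac1{g^2T^2}\frac{\partial V_T}{\partial\phi^2}\ge2\Big[\frac1{24}-\frac{z+\zeta/2}{8\pi}\Big]+6\Big[\frac1{48}-\frac{0.28(z+\zeta)}{8\pi}\Big]\ge\frac5{24}-0.15z-0.11\zeta .\tag{12}$$

The false phase is the point $(0,w(T))$, where $w$ minimizes $V(0,s,T)$. We call its free energy $V_f$. This neglects supercooling in the sneutrino condensation itself, which is continuous or very weakly first order. Because $\partial V_T/\partial s^2$ increases with $T$, the function $w(T)$ is non-increasing.

Appendix A shows that $V$ has at most one local minimum with $\phi\neq0$, and that it lies at $s=0$. Bubbles therefore lead to the R-parity conserving vacuum, and the history of interest is $(0,0)\to(0,w)\to(u,0)$.

## IV. GW GENERATION BY THE R-PARITY RESTORING TRANSITION

### A. Parameters of the transition

As in Ref. [3], the nucleation rate is $\Gamma=T^4e^{-S_3/T}$. The least bounce action has the variational form [12]

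$$S_3=\inf_{\mathcal U<0}\frac2{3\sqrt3}\frac{\mathcal K^{3/2}}{(-\mathcal U)^{1/2}},\qquad\mathcal K=\frac12\int d^3x\,\big[(\nabla\phi)^2+(\nabla s)^2\big],\qquad\mathcal U=\int d^3x\,(V-V_f).\tag{13}$$

The infimum runs over configurations that approach the false phase at infinity. It is zero if that phase is unstable.

For $T\ge M_{Z'}$, Eqs. (3) and (12) show that $V$ increases with $\phi$ up to $\phi=u$. Beyond $u$ it increases at every temperature. Hence there is no nucleation above $T=M_{Z'}$.

We take $3M_P^2H^2=\Delta V+\rho_{rad}$, with $M_P=2.435\times10^{18}$ GeV and $\rho_{rad}=\pi^2g_*T^4/30$. For $g_*$ we use the full B-LSSM value 251.25, which gives the smallest signal. The sneutrino condensation energy is below $10^{-3}\Delta V$ for $M\le2m$ and is omitted from $H$.

For luminal walls and $T\propto1/a$, the false phase occupies a fraction $e^{-I}$ of space [13], where

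$$I(T)=\frac{4\pi}3T^3\int_T^{M_{Z'}}dT'\,\frac{e^{-S_3(T')/T'}}{H(T')}R^3,\qquad R=\frac1T\int_T^{T'}\frac{dT''}{H(T'')}.\tag{14}$$

Here $R$ is the radius of a bubble nucleated at $T'$. We define the transition temperature $T_p$, the strength and the inverse duration by

$$I(T_p)=1,\qquad\alpha=\frac{\Delta V}{\rho_{rad}(T_p)},\qquad\beta=\frac{dI}{dt}\Big|_{T_p}=\frac{3\langle R^2\rangle}{\langle R^3\rangle}.\tag{15}$$

The averages carry the weight $e^{-S_3/T'}dT'/H$, and we write $H_p=H(T_p)$. For an exponentially growing rate, $\beta$ is the usual parameter. It remains meaningful when $S_3/T$ has a minimum. The physical volume of the false phase is shrinking at $T_p$ exactly when $\beta>3H_p$.

In the range (6), $(M_{Z'}/H)^4<e^{155}$ at all temperatures. Therefore all temperatures with $S_3/T>165$ together contribute less than $10^{-3}$ to $I$ and to $\beta/H_p$.

### B. Lower bounds on the action

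For one field with potential $\frac12A\phi^2-\frac14\lambda\phi^4$, the infimum (13) equals $18.9\sqrt A/\lambda$ to three figures [14]. Dropping the gradient of $s$, we obtain

$$V-V_f\ge\tfrac12A\phi^2-\tfrac14\lambda\phi^4\ \text{ for all }\phi,s\quad\Longrightarrow\quad S_3\ge18.8\,\frac{\sqrt A}\lambda .\tag{16}$$

To find $A$ and $\lambda$, choose $0\le r\le4$ and split the coupling in Eq. (3):

$$\tfrac14g^2\phi^2s^2=\tfrac12bs^2+\tfrac1{16}(4-r)g^2\phi^2s^2,\qquad b=\tfrac18rg^2\phi^2 .$$

Let $P(b)=\min_s[V(0,s,T)+\frac12bs^2]$, so that $P(0)=V_f$. At the minimizer $s_b$ the derivative with respect to $s^2$ is non-negative. By Eq. (11),

$$s_b^2\ge\frac8{g^2}\Big(M^2-\frac23g^2T^2-b\Big).$$

We integrate $P'(b)=s_b^2/2$ and use $U\ge0$. The result is

$$V-V_f\ge\frac12\Big[r\Big(M^2-\frac23g^2T^2\Big)-m^2\Big]\phi^2-\frac{r^2g^2}{32}\phi^4+D,\tag{17}$$

$$D=\tfrac1{16}(4-r)g^2\phi^2s^2+V_T(\phi,s)-V_T(0,s)\ge0 .$$

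For $r\le1/4$, integration of Eq. (12) improves the bound on $D$:

$$\frac D{T^4}\ge\frac5{24}z^2-0.1z^3+z^2\Big(\frac{15\zeta^2}{64g^2}-0.11\zeta\Big)\ge0.128z^2-\frac{z^4}{30}.\tag{18}$$

The last step uses that the bracket exceeds $-0.005$ for $g\le0.6$, and that $0.1z^3\le0.075z^2+z^4/30$. We apply these inequalities in three cases.

**(a) $M=2m$, any temperature.** With $r=1/4$ the terms in $M^2$ and $m^2$ cancel. We get $A>0.089g^2T^2$ and $\lambda=g^2/128+2g^4/15$. The bound (16) is weakest at $g=0.6$, and it gives $S_3/T>165$.

**(b) Any $M$, and $T\ge T_h\equiv\sqrt6\,m/g=0.841m_S$.** With $r=0$ we again have $A>0.089g^2T^2$, now with $\lambda=2g^4/15$. Hence $S_3/T>165$, and consequently

$$T_p<T_h,\qquad\alpha>\frac{\Delta V}{\rho_{rad}(T_h)}>10.3,\qquad H_p<12.6\,\frac{m_S^2}{M_P}.\tag{19}$$

**(c) $M\ge3m/4$ and $T\le m/5$.** With $r=8/3$ and $D\ge0$ we get $A\ge m^2/2-0.64T^2>11.8T^2$ and $\lambda\le0.32$. Hence $S_3/T>200$.

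Quantum tunneling is also negligible in case (c). The choice $r=1.81$ gives $A\ge0$ and $\lambda<0.148$, so the $O(4)$ action is at least the Fubini value $8\pi^2/(3\lambda)>175$ [15].

### C. The transition without a sneutrino condensate

Suppose that $w(T)=0$ for all $T\ge T_p$. We show that the transition is then fast.

We first find where the origin becomes unstable along $\phi$. Put $\xi=24j_B'(d)\le1$ and

$$T_0^2=\frac{m^2}{g^2(5/9+\xi/12)},\qquad0.429m_S<T_0<0.461m_S .\tag{20}$$

For $T\le T_0$, the fields $X$ and $N_2$ have masses above $1.5T$. Their thermal contributions are reduced by the factor $24j_B'(y^2)=6\pi^{-2}\sum_nyK_1(ny)/n$, which is below $1/3$ for $y\ge1.5$. The thermal mass squared of $\phi$ is therefore less than $g^2T^2(\frac12+\frac\xi{12}+\frac1{18})\le m^2$.

The origin is thus unstable for $T\le T_0$. A rate $\Gamma=T^4$ on $[0.99T_0,T_0]$ would give $I\gg1$, so $T_p>0.99T_0>0.42m_S$.

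Next we compare the actions at $T$ and $cT$ for $c>1$. We write $\varphi=(\phi,s)$ and measure all potentials from the origin. The zero-temperature part obeys $V(c^2\varphi,0)\ge c^4V(\varphi,0)$, because the quartic terms are non-negative and $U$ is convex.

Each mass in Table I has the form $a_i+d_iT^2+q_i(\varphi)$. All three terms are non-negative, and $q_i$ is homogeneous of degree two. Since $j$ is increasing and concave,

$$j\Big(\frac{a_i}{c^2T^2}+d_i+\frac{c^2q_i}{T^2}\Big)-j\Big(\frac{a_i}{c^2T^2}+d_i\Big)\ge j\Big(\frac{a_i+q_i}{T^2}+d_i\Big)-j\Big(\frac{a_i}{T^2}+d_i\Big).$$

Thus $V(c^2\varphi,cT)\ge c^4V(\varphi,T)$. Dividing a trial configuration at temperature $cT$ by $c^2$ gives one at $T$ for which the ratio in Eq. (13) is smaller by at least a factor $c^4$. Hence

$$S_3(cT)\ge c^4S_3(T),\qquad\text{that is,}\qquad T\frac d{dT}\frac{S_3}T\ge3\,\frac{S_3}T .\tag{21}$$

To bound $\beta$, put $\delta=T'/T_p-1$. Let $S_3/T'$ cross 90 at $\delta_1$, with $\delta_1=0$ if it already exceeds 90 at $T_p$. Equations (6) and (19), with $T_p>0.42m_S$, give $(T_p/H_p)^4e^{-90}>3\times10^{12}$. The condition $I(T_p)=1$ then forces $\delta_1<10^{-3}$.

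For $\delta>\delta_1$, Eq. (21) shows that the weight in Eq. (15) has logarithmic slope below $-269$. Moreover $H_pR\le\delta$, and $R/\delta$ decreases with $\delta$. Comparison with the weight $\delta^2e^{-269\delta}$ gives $H_p\langle R^3\rangle/\langle R^2\rangle\le\delta_1+3/269$. Therefore

$$\beta/H_p>240\qquad\text{if }w(T_p)=0 .\tag{22}$$

This situation occurs at $M=3m/4$. To see it, we drop the heavy scalars and integrate Eq. (10) along $\phi=0$:

$$V(0,s,T)-V(0,0,T)\ge\frac12\Big[\Big(\frac38+\frac\xi{48}\Big)g^2T^2-M^2\Big]s^2-0.07g^3Ts^3+\frac{g^2}{32}s^4 .\tag{23}$$

The cubic coefficient follows from

$$\frac1{12\pi}\Big[3\big(\tfrac14\big)^{3/2}+2\big(\tfrac12\big)^{3/2}+\big(\tfrac38\big)^{3/2}+\big(\tfrac18\big)^{3/2}+0.28\times4\times\tfrac98\Big]<0.07 .$$

For $g\le0.6$, the right side of Eq. (23) is positive at all $s>0$ provided $M^2<(0.346+\xi/48)g^2T^2$. At $M=3m/4$ this holds for every $T\ge0.99T_0$ and every $0\le\xi\le1$. So $w(T_p)=0$, and Eq. (22) applies.

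### D. GW spectrum

For $\alpha>10$ a detonation has wall velocity above 0.99 [16], consistent with the luminal walls in Eq. (14). We use the template of the LISA Cosmology Working Group for bubble collisions and relativistic fluid shells, Eqs. (2.2)–(2.7) of Ref. [17]:

$$\Omega_{GW}(f)=\Omega_p\Big(\frac f{f_p}\Big)^{2.4}\Big[\frac12+\frac12\Big(\frac f{f_p}\Big)^{1.2}\Big]^{-4},$$

$$h^2\Omega_p=1.64\times10^{-5}\Big(\frac{100}{g_*}\Big)^{1/3}0.05\,\Big(\frac\alpha{1+\alpha}\Big)^2\Big(\frac{H_p}\beta\Big)^2,\tag{24}$$

$$f_p=0.11\,\frac\beta{H_p}\times1.65\times10^{-5}\,{\rm Hz}\,\Big(\frac{g_*}{100}\Big)^{1/6}\frac{T_*}{100\ {\rm GeV}} .$$

The temperature after prompt reheating is $T_*\simeq[30\Delta V/(\pi^2g_*)]^{1/4}=1.5m_S$. It is far below $M_{Z'}$, so the symmetry is not restored.

## V. THE ANALYTIC RESULTS FOR THE GW SPECTRUM IN THE B-LSSM

Our main result concerns the potential (8) and the nucleation history (14).

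*Take any parameters in the range (6) and any number between 7 and 240. There is a sneutrino mass parameter with $3m/4<M<2m$ for which $\beta/H_p$ equals that number. At this value of $M$ the sneutrino has condensed before $T_p$, the strength is $\alpha>10.3$, and $m/8<T_p<\sqrt6\,m/g$.*

To prove it, we vary $M$ with all other parameters fixed. Appendix B shows that, at any given $M$, the factor $e^{-S_3/T}$ is continuous in $M$ for almost every $T$. By dominated convergence, $I$ and $dI/dT$ are jointly continuous in $T$ and $M$.

At $M=3m/4$, Section IV C gives $I(0)>1$ and $\beta/H_p>240$. At $M=2m$, case (a) gives $I(0)<10^{-3}$. Let $M_c$ be the smallest mass in this interval with $I(0)=1$.

The function $I(T)$ decreases strictly wherever it is positive. For $M<M_c$, the temperature $T_p$ is therefore unique, positive and continuous in $M$, and it tends to zero as $M\to M_c$. Since $dI/dT$ is bounded, $\beta/H_p=-T_p\,dI/dT$ also tends to zero. By the intermediate value theorem, $\beta/H_p$ takes every value in $[7,240]$.

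At such a point Eq. (22) implies $w(T_p)\neq0$. Equation (19) gives the bound on $\alpha$ and the upper bound on $T_p$.

Finally, suppose that $T_p\le m/8$. By case (c), bubbles nucleated below $m/5$ contribute less than $10^{-3}$ to $\beta/H_p$. All other bubbles have $H_pR>0.59$. Equation (15) would then give $\beta/H_p<5.1$, a contradiction. This completes the proof.

These transitions satisfy the completion criterion $\beta>3H_p$. In addition, the later expansion enlarges the comoving radius of each existing bubble by at least a factor $1+1/(H_pR)$. Jensen's inequality then gives $I(0)\ge[1+\beta/(3H_p)]^3>37$, so the unconverted comoving fraction is below $10^{-16}$.

Inserting $\alpha>10.3$ and $g_*=251.25$ into Eq. (24), we obtain

$$h^2\Omega_p\simeq(5.0\text{–}6.0)\times10^{-7}\Big(\frac{H_p}\beta\Big)^2,\qquad f_p\simeq3.2\times10^{-5}\,{\rm Hz}\ \frac\beta{H_p}\,\frac{m_S}{\rm TeV}.\tag{25}$$

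As a benchmark we take $g=0.6$, as in Ref. [3], and $m_S=1$ TeV. Then $m=206$ GeV, $m_{h'}=83$ GeV and $M_{Z'}=300$ TeV. Each row of Table II is realized for some $M$ between 154 and 412 GeV. By continuity, every range of amplitudes within the table is realized on an open set of $M$.

**TABLE II.** Peak of the spectrum for the benchmark, from the lower coefficient in Eq. (25).

| $\beta/H_p$ | $h^2\Omega_p$ | $f_p$ (mHz) |
|---|---|---|
| 240 (limit without condensate) | $9\times10^{-12}$ | 7.7 |
| 50 | $2\times10^{-10}$ | 1.6 |
| 20 | $1.3\times10^{-9}$ | 0.64 |
| 10 | $5\times10^{-9}$ | 0.32 |
| 7 | $1.0\times10^{-8}$ | 0.22 |

Prompt reheating is possible for this benchmark. Choose $Y_{x,33}$ so that the third right-handed neutrino has mass $m_3=m_{h'}/3$. The decay width of $h'$ into two of them is

$$\Gamma_{h'}=\frac{m_{h'}m_3^2}{16\pi u^2}\Big(1-\frac{4m_3^2}{m_{h'}^2}\Big)^{3/2}\simeq2\times10^{-9}\ {\rm GeV}\simeq400H_p .\tag{26}$$

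It still exceeds $H_p$ after multiplication by the Pauli blocking factor $\tanh(m_{h'}/4T_*)\simeq0.014$.

The amplitudes inherit the uncertainty of the template, which was calibrated for exponential nucleation without cosmic expansion. In the opposite limit of simultaneous nucleation with separation $R_*$, Eq. (15) gives $\beta=4.84/R_*$. The template then has the peak $2.1\times10^{-3}(H_pR_*)^2$ at emission, somewhat below the lattice value $3.2\times10^{-3}(H_pR_*)^2$ for vacuum bubbles [18]. Expansion lowers the amplitude of slow transitions [19], so the last two rows are the least certain.

## VI. CONCLUSION

A right-handed sneutrino condensate can turn the $B-L$ transition of the B-LSSM into a slow, vacuum dominated restoration of R-parity. For the one-loop potential (8) and the parameters (6), a transition from the symmetric phase has $\beta/H>240$, which limits the signal to about $10^{-11}$. With the condensate, every $\beta/H$ from 240 down to 7 occurs, always with $\alpha>10$. The signal then reaches $h^2\Omega_{GW}\sim10^{-9}$–$10^{-8}$ in the LISA band.

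The required sneutrino mass is within a factor of two of the flat-direction mass $m$. We have bracketed it but have not located it. The rate depends exponentially on the action, so we expect the interval with the largest signals to be narrow. We have also assumed homogeneous nucleation (see Appendix C) and no late entropy release. Dark matter and primordial black hole constraints remain to be studied.

## APPENDIX A: THE MINIMA OF THE POTENTIAL

**1. There is no minimum with both fields non-zero.** The bosonic terms of $V_T$ are concave in $(\phi^2,s^2)$. So is the fermionic sum, because $m_+^2+m_-^2$ is linear and $m_+^2-m_-^2$ is convex and non-negative. Along a line $s^2+4\phi^2={\rm const}$ we therefore have

$$\frac{d^2V}{d(\phi^2)^2}\le g^4U''-g^2<-0.1g^2 ,\tag{A1}$$

which excludes such a minimum.

**2. There is at most one minimum with $s=0$ and $\phi>0$.** We use the proper-time representation

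$$T^4j(m_i^2/T^2)=-\frac1{32\pi^2}\int_0^\infty\frac{dt}{t^3}e^{-m_i^2t}\theta(\tau),\qquad\theta_{B,F}(\tau)=2\sum_{n\ge1}(\pm1)^{n+1}e^{-n^2/4\tau},$$

with $\tau=T^2t$. On the axis $s=0$ it gives

$$32\pi^2\frac{d^2V}{dx^2}=\int_0^\infty\frac{dt}te^{-xt}\Big[\frac32\big(1-e^{-m_S^2t}\big)-G(t)\Big],\tag{A2}$$

$$G=\big(2+e^{-d\tau}+e^{-m_S^2t}\big)\theta_B(\tau)+4\theta_F(\tau)+\tfrac12\big(1+e^{-m_S^2t}\big)\theta_B(2\tau)+\theta_F(2\tau).$$

Both $\theta$ functions increase with $\tau$. For $\tau\ge0.1$ we have $G>6\times0.164+0.29+0.55>3/2$, so the bracket in Eq. (A2) is negative.

For $\tau\le0.1$, the functions $\theta(\tau)/\tau$, $\theta(2\tau)/\tau$ and $e^{-d\tau}\theta_B(\tau)/\tau$ increase, as termwise differentiation shows. The functions $t/(1-e^{-m_S^2t})$ and $t\coth(m_S^2t/2)$ also increase. Hence $G/(1-e^{-m_S^2t})$ increases from zero on this interval.

The bracket therefore changes sign exactly once, from positive to negative, at some $t_1$. It follows that $e^{xt_1}d^2V/dx^2$ increases with $x$. Thus $V$ is first concave and then convex in $x$, and it has at most one minimum at $x>0$. At the relevant temperatures $T>m/8$, the cap on $U''$ acts only inside the concave region.

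## APPENDIX B: CONTINUITY OF THE ACTION

Fix $M$. Since $w(T)$ is monotonic, it is unique and differentiable for almost every $T$. Where $w>0$, differentiation of $\partial_sV=0$ gives $w'\partial_s^2V=-\partial_T\partial_sV\neq0$, so $\partial_s^2V>0$. Where $w=0$, the curvature $\partial_s^2V$ vanishes for at most one $T$. For almost every $T$, the minimizer is thus unique, non-degenerate in $s$ and continuous in $M$. Fix such a $T$.

Let $\chi$ be the displacement from the false phase, and write $\mathcal V_M(\chi)=V-V_f$. We may restrict the fields to a bounded set, because $V$ increases with $|\phi|$ beyond $u$ and with $s^2$ beyond $8M^2/g^2$. There are two cases.

**1. The curvature along $\phi$ is positive.** Then $\mathcal V_M\ge c|\chi|^2-C|\chi|^6$ with constants $c,C>0$. For $M'$ close to $M$,

$$|\mathcal V_{M'}-\mathcal V_M|\le\epsilon c|\chi|^2\le\epsilon\big(\mathcal V_M+C|\chi|^6\big),$$

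where $\epsilon\to0$ as $M'\to M$. The Sobolev inequality bounds $\int|\chi|^6$ by a constant times $\mathcal K^3$. Hence $S_3^{-2}=\frac{27}4\sup(-\mathcal U)_+/\mathcal K^3$ is finite and changes by $O(\epsilon)$.

**2. The curvature along $\phi$ is not positive.** Then $\mathcal V_M\le-c\phi^4$ at small $\phi$ along some curve. For $w>0$ this follows from Eq. (A1). For $w=0$ it follows from the negative cubic term of $j_B$. A compactly supported configuration of amplitude $\epsilon$ on this curve has $\mathcal K=O(\epsilon^2)$ and $-\mathcal U\ge c'\epsilon^4$, so $S_3=0$. Using the same trial displacements at $M'$ shows that $S_3\to0$ as $M'\to M$.

In both cases $e^{-S_3/T}$ is continuous in $M$.

## APPENDIX C: NUCLEATION ON STRINGS

The sneutrino condensate forms cosmic strings, which might seed bubbles [20]. We check that they cannot empty the false phase at $M=2m$. In this appendix only, we approximate the sneutrino potential by $\frac18g^2(|N_1|^2-v^2)^2$, with $\frac14g^2v^2\ge M^2-\frac23g^2T^2$.

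The strings are then critically coupled. For a string along the third axis, the Bogomolny decomposition [21] bounds the excess energy of $N_1$ and the gauge field from below by

$$\frac12\int d^3x\,(B_3-\mathcal D)^2,\qquad\mathcal D=\frac g2\big(v^2-|N_1|^2\big).$$

The transverse covariant gradient energy of $\Phi$ is at least $\int gB_3|\Phi|^2$, and it is also at least $\int(\nabla_\perp|\Phi|)^2$. We apply the first inequality to a fraction $r/2$ of this energy and the second to the rest. Minimization over $B_3$ gives

$$\frac12(B_3-\mathcal D)^2+\frac r4gB_3\phi^2+\frac r{16}g^2\phi^2s^2\ge\frac r8g^2v^2\phi^2-\frac{r^2g^2}{32}\phi^4 .$$

This reproduces Eq. (17). The only loss is the factor $1-r/2$ in the transverse gradient, which multiplies the bound (16) by the same factor.

With $r=1/4$, the barrier on a string at $M=2m$ exceeds $\frac78\times165\,T>144\,T$. By Eq. (23), strings exist only for $T<1.2m_S$, where $(T/H)^4<e^{133}$. Even one seed per thermal volume is therefore insufficient. We expect seeded nucleation at most to shift the required $M$ within the same bracket, but we have not computed its rate.
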